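\documentclass[a4paper,11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{teoA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\hM}{\widehat M}
\newcommand{\hT}{\widehat T}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\hG}{\widehat{\mathcal G}}

\title[Transverse minimal foliations: a short proof]{A short proof of the
dichotomy for transverse minimal foliations on unit tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

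\begin{abstract}
Fenley and Potrie proved that the intersection of two transverse minimal
foliations of $T^1S$ is the orbit foliation of the geodesic flow, up to
homeomorphism, unless it contains a Reeb surface. We give a short proof.
Starting from Matsumoto's description of a single minimal foliation, it uses
only plane topology and the fact that the fiber of $T^1S$ is torsion in
homology.

\bigskip
\noindent{\bf Keywords:} Transverse foliations, geodesic flow, Reeb annulus,
Euler number.

\medskip
\noindent{\bf MSC 2020:} 57R30, 37C86, 37D40.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the curves along which two transverse minimal foliations
of the unit tangent bundle of a hyperbolic surface meet. In the model case, the
two weak foliations of the geodesic flow meet along the orbits of the flow. By a
theorem of Matsumoto \cite{Matsumoto}, each minimal foliation taken alone is
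homeomorphic to the model. The same is not true of pairs: Matsumoto and Tsuboi
\cite{MT} constructed transverse pairs with a different intersection.

Fenley and Potrie \cite[Theorem A]{FP} showed that every such exotic
intersection contains a \emph{Reeb surface} (the definition is recalled in
\S~\ref{ss.reeb}), and applied this to the classification of partially
hyperbolic diffeomorphisms. Our purpose is to give a short proof of their
theorem, in the following slightly more precise form.

\begin{teoA}
Let $M=T^1S$, where $S$ is a closed orientable hyperbolic surface, and let $\cG$
be the intersection of two transverse minimal two dimensional foliations
$\cF_1,\cF_2$ of $M$. Then one of the following holds:
\begin{enumerate}
\item\label{it.anosov} a homeomorphism of $M$ carries $\cF_1$, $\cF_2$ and $\cG$
to the weak unstable, weak stable and orbit foliations of the geodesic flow of
$S$;
\item\label{it.reeb} each of $\cF_1$ and $\cF_2$ has a leaf containing a Reeb
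annulus of $\cG$.
\end{enumerate}
\end{teoA}

The regularity is that of \cite{FP}: foliations are $C^{0,1+}$, so their leaves
are $C^1$ and tangent to a continuous plane field. The only substantial result
we quote is the description of a single foliation (Theorem~\ref{t.matsumoto}),
which is also the starting point of the earlier proofs of Theorem A.

\subsection{Outline of the strategy and organization of the paper}

We work in the cover $\hM=T^1\HH^2$. Theorem~\ref{t.matsumoto} labels the leaves
of the lift of $\cF_i$ by points of the circle at infinity, and so gives
equivariant maps $\alpha_1,\alpha_2:\hM\to\partial\HH^2$. The alternative in
Theorem A is decided by the \emph{coincidence set}
$\Delta=\{\alpha_1=\alpha_2\}$.

\begin{itemize}
\item {\bf No coincidences.} If $\Delta$ is empty, compactness of $M$ keeps each
leaf of the lift of $\cG$ near the geodesic joining its two labels. The Jordan
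curve theorem then shows that leaves and oriented geodesics correspond
bijectively, which gives~(\ref{it.anosov}).

\item {\bf Coincidences.} Otherwise $\Delta$ projects to tori saturated by
$\cG$. If there were no Reeb annulus, all leaves in such a torus would travel in
the same direction along a closed geodesic of $S$. This is impossible, because
the Euler number of $T^1S$ forces the direction of $\cG$ to make a full turn as
one goes around the fiber. This gives~(\ref{it.reeb}).
\end{itemize}

In \S~\ref{s.minimal} and \S~\ref{s.pairs} we fix notation and prove three
elementary lemmas. The two cases are treated in \S~\ref{s.empty} and
\S~\ref{s.nonempty}.

\subsection{Relation with earlier work}

The proof in \cite{FP} studies the intersection inside each two dimensional
leaf. It establishes landing of all rays and a small visual measure property,
and then produces Reeb surfaces by a three dimensional analysis of the returns
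of non-separated rays.

The closest work to ours is the second proof, by Barbot, Fenley and Potrie
\cite{BFP}, which also covers uniformly equivalent skew $\RR$-covered Anosov
foliations on other manifolds. They use the developing map to the product of the
two leaf spaces, distinguish whether or not its image meets an invariant graph,
and obtain Reeb surfaces from tori in the preimage of that graph. Our division
into cases is theirs, with the diagonal of $\partial\HH^2\times\partial\HH^2$ as
the graph. Their argument includes a general theorem on non-separated leaves and
a further step for Seifert manifolds. Building on it, \cite{FP2} treats
foliations with Gromov hyperbolic leaves and obtains generalized Reeb surfaces.

The simplification here lies in the treatment of the two cases, and chiefly in
the winding argument of \S~\ref{s.nonempty}. We need no general theory of rays
or of non-separated leaves, and we never ask whether $\cF_1$ and $\cF_2$ are
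uniformly equivalent. Two further ideas are borrowed. The use of the Euler
number to constrain a flow tangent to a horizontal foliation appears in
\cite[\S 6]{HPS}, and Lemma~\ref{l.winding} is a form of it. The averaging in
\S~\ref{ss.homeo} is the classical device of \cite{Fuller,Gromov,Ghys}. We do
not recover the finer description of exotic intersections given in
\cite[\S 9]{FP}.

\section{Minimal foliations on unit tangent bundles}\label{s.minimal}

Write $S=\HH^2/\Gamma$. Then $\hM=T^1\HH^2$ is a covering of $M$ with deck group
$\Gamma$, and $\pi_1(\hM)\cong\ZZ$ is generated by the fiber. Lifts to $\hM$ are
denoted with a hat. The group $\Gamma$ acts on $\HH^2$ and $\partial\HH^2$
preserving orientations. Its nontrivial elements are hyperbolic, and its
nontrivial abelian subgroups and nontrivial stabilizers of points of
$\partial\HH^2$ are infinite cyclic.

\begin{theorem}[Matsumoto \cite{Matsumoto}, Brittenham \cite{Brit}]
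\label{t.matsumoto}
If $\cF$ is a minimal two dimensional foliation of $M$, there is a
$\Gamma$-equivariant homeomorphism
\[
(q,\alpha):\hM\longrightarrow\HH^2\times\partial\HH^2
\]
which sends the leaves of $\hF$ to the sets $\HH^2\times\{\xi\}$.
\end{theorem}

Indeed, by \cite{Brit} the foliation is isotopic to one transverse to the
fibers. This is the suspension of a minimal action of $\Gamma$ on the circle
with extremal Euler number, and by \cite{Matsumoto} such an action is conjugate
to the action on $\partial\HH^2$. See also the discussion in
\cite[\S 2.2]{FP}. Minimality will not be used again.

The Euler number enters our own argument through the next lemma.

\begin{lemma}\label{l.winding}
Every continuous $\Gamma$-equivariant map $\theta:\hM\to\partial\HH^2$ is
homotopic to $\alpha$.
\end{lemma}

\begin{proof}
Let $\omega(x)\in\RR/2\pi\ZZ$ be the oriented angle at $q(x)$ from the geodesic
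ray ending at $\alpha(x)$ to the one ending at $\theta(x)$. The map $\omega$ is
$\Gamma$-invariant, so it descends to $M$. The fiber has finite order
$|\chi(S)|$ in $H_1(M;\ZZ)$, so $\omega$ has degree zero along it. Hence
$\omega$ lifts to a continuous function $\tilde\omega:\hM\to\RR$. Rotating
$\alpha(x)$ about $q(x)$ through the angle $s\tilde\omega(x)$, for
$s\in[0,1]$, gives the homotopy.
\end{proof}

\section{Pairs of transverse foliations}\label{s.pairs}

From now on $\cF_1,\cF_2$ and $\cG$ are as in Theorem A. Let $(q_i,\alpha_i)$ be
given by Theorem~\ref{t.matsumoto} for $\cF_i$, and put
\[
L_i(\xi)=\alpha_i^{-1}(\xi),\qquad
\Delta=\{x\in\hM:\alpha_1(x)=\alpha_2(x)\}.
\]
The $L_i(\xi)$ are the leaves of $\hF_i$, and $q_i$ identifies each of them with
$\HH^2$. The function $d(q_1,q_2)$ is $\Gamma$-invariant, hence bounded.

\subsection{The flow}\label{ss.flow}

By transversality, the two foliations have common charts, in which they are
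given by the first and by the second coordinate. Since $\alpha_i$ is a
transverse coordinate for $\hF_i$, every point of $\hM$ has a chart of the form
\begin{equation}\label{eq.chart}
(\alpha_1,\alpha_2,s):U\longrightarrow I_1\times I_2\times J,
\end{equation}
where $I_1,I_2\subset\partial\HH^2$ and $J\subset\RR$ are open intervals. In
particular, $\alpha_2$ is an open map on each leaf of $\hF_1$, and $\alpha_1$ is
an open map on each leaf of $\hF_2$.

Orient the leaves of $\hF_1$ by $q_1$, and orient $\partial\HH^2$
counterclockwise. Direct each leaf of $\hG$ so that, inside its leaf of $\hF_1$,
the map $\alpha_2$ increases to the left. This orientation is continuous and
$\Gamma$-invariant. Moving along $\cG$ at unit speed thus defines a continuous
flow $\phi_t$ on $M$ without fixed points. We use the same letter for its lift
to $\hM$, and we call the leaves of $\cG$ and $\hG$ \emph{orbits}.

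\begin{lemma}\label{l.proper}
Every orbit in $\hM$ is a properly embedded line.
\end{lemma}

\begin{proof}
By \eqref{eq.chart}, each set $L_1(\xi)\cap L_2(\eta)$ is a properly embedded
one dimensional submanifold, and its components are orbits. A circle component
would bound a disk in the plane $L_1(\xi)$. On this disk, a real valued lift of
$\alpha_2$ would be constant along the boundary. It would then have an interior
extremum, which an open map cannot have.
\end{proof}

\subsection{Reeb annuli}\label{ss.reeb}

A \emph{Reeb annulus} is a compact annulus in a leaf of $\cF_i$, bounded by two
closed orbits, with the following property. Its lift to the universal cover of
the leaf is a strip whose two boundary orbits are \emph{non-separated}, that is,
some sequence of orbits in the strip converges to both of them. These two orbits
are a bounded distance apart because the annulus is compact, so a Reeb annulus
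is a Reeb surface in the sense of \cite[\S 8]{FP}.

\subsection{Uniform progress}

The following standard fact is used once in each of the two cases.

\begin{lemma}\label{l.uniform}
Let $X\subset M$ be a compact invariant set and let $\tau:X\times\RR\to\RR$ be a
continuous \emph{cocycle}, meaning that
$\tau(x,s+t)=\tau(x,s)+\tau(\phi_sx,t)$. Suppose that $\tau(x,t)\to+\infty$ as
$t\to+\infty$, for every $x\in X$. Then there is $t_0>0$ such that
$\tau(x,t_0)>0$ for every $x\in X$.
\end{lemma}

\begin{proof}
By compactness there is $N$ such that the open sets $\{x:\tau(x,n)>1\}$, for
$n=1,\dots,N$, cover $X$. Let $m$ be the minimum of $\tau$ on $X\times[0,N]$.
An orbit segment of duration $t$ can be cut into pieces of duration at most $N$
so that $\tau>1$ on each piece but the last. Hence $\tau(x,t)\geq t/N-1+m$ for
all $x\in X$ and $t>0$.
\end{proof}

\section{No coincidences implies Anosov}\label{s.empty}

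The goal of this section is:

\begin{theorem}\label{t.empty}
If $\Delta=\emptyset$, then alternative \textup{(\ref{it.anosov})} of Theorem A
holds.
\end{theorem}

Assume that $\Delta=\emptyset$, and let $\ell(x)$ be the oriented geodesic from
$\alpha_1(x)$ to $\alpha_2(x)$. It is constant along orbits. The function
$d(q_1(x),\ell(x))$ is continuous and $\Gamma$-invariant, so there is $r>0$ with
\begin{equation}\label{eq.near}
d(q_1(x),\ell(x))\leq r\qquad\text{for all }x\in\hM.
\end{equation}

\subsection{Endpoints of orbits}

Let $c$ be an orbit in $\hM$. By Lemma~\ref{l.proper} and \eqref{eq.near}, each
end of $q_1(c)$ converges to $\alpha_1(c)$ or to $\alpha_2(c)$. We call these
two limits the \emph{endpoints} of $c$. Since $d(q_1,q_2)$ is bounded, one gets
the same endpoints using $q_2$.

\begin{prop}\label{p.bijection}
For all $\xi\neq\eta$ in $\partial\HH^2$, the set $L_1(\xi)\cap L_2(\eta)$ is
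exactly one orbit. Its backward endpoint is $\xi$ and its forward endpoint is
$\eta$.
\end{prop}

\begin{proof}
Identify $L_1(\xi)$ with $\HH^2$ by $q_1$.

\smallskip
\noindent{\bf Step 1:} \emph{Every orbit $c\subset L_1(\xi)\cap L_2(\eta)$ joins
$\xi$ and $\eta$.} Suppose that both endpoints of $c$ are $\eta$. Then
$c\cup\{\eta\}$ is a Jordan curve. It bounds an open disk $U\subset L_1(\xi)$
whose closure meets $\partial\HH^2$ only at $\eta$. An orbit $c'$ through a
point of $U$ stays in $U$, so its endpoints equal $\eta$. They also belong to
$\{\xi,\alpha_2(c')\}$, so $\alpha_2(c')=\eta$. Thus $\alpha_2$ is constant on
$U$, contradicting openness. The same argument in $L_2(\eta)$, with the indices
exchanged, shows that the endpoints of $c$ cannot both be $\xi$.

\smallskip
\noindent{\bf Step 2:} \emph{There is at most one such orbit.} Two of them would
bound an open disk $U\subset L_1(\xi)$ whose closure meets $\partial\HH^2$ only
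at $\xi$ and $\eta$. By Step 1, each orbit $c'\subset U$ has
$\alpha_2(c')\neq\xi$ as an endpoint. Again $\alpha_2=\eta$ on $U$, a
contradiction.

\smallskip
\noindent{\bf Step 3:} \emph{Existence and direction.} Use the upper half plane
model with $\xi=\infty$. Then $\alpha_2$ is a real function on $L_1(\xi)$, and
\eqref{eq.near} reads
\[
|\alpha_2(z)-\operatorname{Re}z|\leq (\sinh r)\operatorname{Im}z .
\]
Therefore $\alpha_2(s+i)\to\pm\infty$ as $s\to\pm\infty$, and $\alpha_2$ takes
the value $\eta$. By Steps 1 and 2, the level set $\{\alpha_2=\eta\}$ is a
single line joining $\infty$ and $\eta$. The set $\{\alpha_2>\eta\}$ is the side
of this line that contains $s+i$ for large $s$. By our choice of orientation
this is the left side, so the orbit runs downwards, from $\infty$ to $\eta$.
\end{proof}

\subsection{Construction of the homeomorphism}\label{ss.homeo}

\begin{proof}[Proof of Theorem~\ref{t.empty}]
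Let $g_t$ be the geodesic flow on $T^1\HH^2$. Let $f(x)$ be the unit vector
tangent to $\ell(x)$ at the orthogonal projection of $q_1(x)$ to $\ell(x)$. The
map $f:\hM\to T^1\HH^2$ is continuous and equivariant, and the formula
\[
f(\phi_tx)=g_{\tau(x,t)}f(x)
\]
defines a continuous cocycle $\tau$ which descends to $M$. By
Proposition~\ref{p.bijection}, $\tau(x,t)\to+\infty$ as $t\to+\infty$. Take
$t_0$ from Lemma~\ref{l.uniform} and set
\[
h(x)=g_{\mu(x)}f(x),\qquad \mu(x)=\frac1{t_0}\int_0^{t_0}\tau(x,s)\,ds .
\]
The cocycle identity gives $h(\phi_tx)=g_{\sigma(t)}f(x)$, where
\[
\sigma(t)=\frac1{t_0}\int_t^{t+t_0}\tau(x,s)\,ds,\qquad
\sigma'(t)=\frac{\tau(\phi_tx,t_0)}{t_0}.
\]
Since $M$ is compact, $\sigma'$ is bounded below by a positive constant. So $h$
maps the orbit of $x$ bijectively onto the orbit of $g_t$ that goes from
$\alpha_1(x)$ to $\alpha_2(x)$. By Proposition~\ref{p.bijection}, $h$ is a
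bijection of $\hM$. It is continuous and equivariant, so it induces a continuous
bijection of the compact manifold $M$, which is a homeomorphism. Finally, $h$
sends $L_1(\xi)$ to the weak unstable leaf of vectors coming from $\xi$, and
$L_2(\eta)$ to the weak stable leaf of vectors pointing to $\eta$.
\end{proof}

\section{Coincidences imply Reeb annuli}\label{s.nonempty}

Together with Theorem~\ref{t.empty}, the following result proves Theorem A.

\begin{theorem}\label{t.nonempty}
If $\Delta\neq\emptyset$, then alternative \textup{(\ref{it.reeb})} of Theorem A
holds.
\end{theorem}

The hypothesis is symmetric in the two foliations, so it suffices to find a Reeb
annulus in a leaf of $\cF_1$.

\subsection{An invariant torus}

By \eqref{eq.chart}, $\Delta$ is a properly embedded topological surface with
local coordinates $(\alpha_1,s)$. In particular $\alpha_1$ is an open map on
$\Delta$. The surface is invariant under $\Gamma$ and under the flow. Let $\hT$
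be a component of $\Delta$ and let $T$ be its projection to $M$. Then $T$ is a
closed surface. It is oriented by $\alpha_1$ and the flow direction, and the
flow has no fixed point, so $T$ is a torus.

The stabilizer of $\hT$ in $\Gamma$ is a quotient of $\pi_1(T)$, hence abelian.
It is nontrivial because $\hT$ is not compact (Lemma~\ref{l.proper}). So it is
generated by a hyperbolic element $\gamma$, and $T=\hT/\langle\gamma\rangle$.
Use the upper half plane model in which $\gamma(z)=\lambda z$ with $\lambda>1$.
The fixed points of $\gamma$ are $\gamma^-=0$ and $\gamma^+=\infty$. Define the
\emph{height} $\beta:\hT\to\RR$ and a cocycle $\tau$ by
\[
\beta(x)=\log|q_1(x)|,\qquad \tau(x,t)=\beta(\phi_tx)-\beta(x).
\]
We have $\beta(\gamma x)=\beta(x)+\log\lambda$. Hence $\tau$ descends to $T$
and, since $T$ is compact, $\beta$ is proper. In particular the set
$K=\beta^{-1}([0,\log\lambda])$ is compact.

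By Lemma~\ref{l.proper}, along each end of an orbit in $\hT$ the height tends to
$+\infty$ or to $-\infty$. We say that the end goes \emph{up} or \emph{down}
accordingly. An orbit is \emph{ascending} if its backward end goes down and its
forward end goes up, and \emph{descending} in the reverse situation.

The sets
\[
C^\pm=\hT\cap L_1(\gamma^\pm)
\]
are properly embedded one dimensional submanifolds of $\hT$, possibly empty, and
are $\gamma$-invariant. Each therefore projects to a finite union of closed
orbits in $T$. Along an orbit of $C^\pm$ we thus have $\phi_p=\gamma^n$ for some
$p>0$ and $n\neq0$. This orbit is ascending if $n>0$ and descending if $n<0$.

\subsection{All orbits travel in the same direction}

In this subsection we prove:

\begin{prop}\label{p.coherent}
If no leaf of $\cF_1$ contains a Reeb annulus, then the orbits in $\hT$ are
either all ascending or all descending.
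\end{prop}

We begin with the orbits in $C^\pm$.

\begin{lemma}\label{l.reeb}
If one of the sets $C^\pm$ contains both an ascending and a descending orbit,
then a leaf of $\cF_1$ contains a Reeb annulus.
\end{lemma}

\begin{proof}
Let $L=L_1(\gamma^\pm)$ be the leaf containing the two orbits. Its stabilizer in
$\Gamma$ is generated by an element $\delta$ with fixed points
$\gamma^-,\gamma^+$, so $L$ covers an annular leaf $A=L/\langle\delta\rangle$ of
$\cF_1$. By Lemma~\ref{l.proper}, every closed orbit in $A$ is an essential
simple closed curve. It thus represents $\delta$ or $\delta^{-1}$, and by
hypothesis both occur. Its lift is $\delta$-invariant, so it is a component of
the properly embedded one dimensional submanifold
$L\cap\alpha_2^{-1}(\{\gamma^-,\gamma^+\})$. It follows that only finitely many
closed orbits meet any given compact subset of $A$.

We can therefore find two closed orbits, representing $\delta$ and
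$\delta^{-1}$, which bound an annulus $R\subset A$ with no closed orbit in its
interior. By the Poincar\'e--Bendixson theorem, an orbit in the interior of $R$
spirals to one boundary component in the future and to the other in the past.
After replacing $\delta$ by $\delta^{-1}$ if necessary, the first component
represents $\delta$. So does the second when it is traversed backwards. Hence,
if $c\subset L$ is a lift of the interior orbit, each turn of either spiral
moves the corresponding end of $c$ by $\delta$. As $n\to+\infty$, the orbits
$\delta^{-n}c$ converge to both boundary orbits of the lift of $R$. So $R$ is a
Reeb annulus.
\end{proof}

The other orbits are controlled by those in $C^\pm$.

\begin{lemma}\label{l.limit}
Let $c\subset\hT$ be an orbit not contained in $C^-\cup C^+$, and consider one
of its two ends, forward or backward. If this end goes up, then $C^-$ contains
an orbit whose corresponding end goes up. If it goes down, then $C^+$ contains
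an orbit whose corresponding end goes down.
\end{lemma}

\begin{proof}
We treat a forward end that goes up. The other cases follow by reversing time or
by inverting $\gamma$.

Fix $x\in c$ and choose integers $n(t)$ with $\gamma^{-n(t)}\phi_tx\in K$. As
$t\to+\infty$ we have $n(t)\to+\infty$, and since $\alpha_1(x)\neq\gamma^+$,
\[
\alpha_1\big(\gamma^{-n(t)}\phi_tx\big)=\gamma^{-n(t)}\alpha_1(x)
\longrightarrow\gamma^- .
\]
So the $\omega$-limit set in $T$ of the projection of $x$ lies in the projection
of $C^-$. Being nonempty, connected and invariant, it is a single closed orbit.
Let $p$ be its period. On this closed orbit, $\tau(\cdot,p)$ is a nonzero
constant. If the constant were negative, we would have
$\beta(\phi_{t+p}x)<\beta(\phi_tx)$ for all large $t$, and the forward end of
$c$ would not go up. So it is positive, and the closed orbit lifts to an
ascending orbit in $C^-$.
\end{proof}

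\begin{proof}[Proof of Proposition~\ref{p.coherent}]
By Lemma~\ref{l.reeb}, all orbits in $C^-$ have the same direction, and so do
all orbits in $C^+$. Let $c$ be any other orbit in $\hT$; there is one, because
$\alpha_1$ is open on $\hT$. If both ends of $c$ went up, Lemma~\ref{l.limit}
would give an ascending and a descending orbit in $C^-$. If both went down, the
same would happen in $C^+$. So $c$ is ascending or descending.

Applied to the two ends of $c$, Lemma~\ref{l.limit} now shows that each of $C^-$
and $C^+$ contains an orbit with the direction of $c$. Thus all orbits in
$C^-\cup C^+$ have one common direction, and every other orbit $c$ has it too.
\end{proof}

\subsection{Proof of Theorem~\ref{t.nonempty}}

Suppose that no leaf of $\cF_1$ contains a Reeb annulus. By
Proposition~\ref{p.coherent}, after inverting $\gamma$ if necessary, all orbits
in $\hT$ are ascending. Lemma~\ref{l.uniform} with $X=T$ gives $t_0>0$ such that
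\begin{equation}\label{eq.progress}
|q_1(\phi_{t_0}x)|>|q_1(x)|\qquad\text{for all }x\in\hT.
\end{equation}

For every $x$ in $\hM$, the points $x$ and $\phi_{t_0}x$ are distinct and lie in
the same leaf of $\hF_1$, so their images under $q_1$ are distinct. Let
$\theta(x)\in\partial\HH^2$ be the endpoint of the geodesic ray that starts at
$q_1(x)$ and passes through $q_1(\phi_{t_0}x)$. The map
$\theta:\hM\to\partial\HH^2$ is continuous and $\Gamma$-equivariant. By
Lemma~\ref{l.winding}, it is homotopic to $\alpha_1$.

The modulus $|z|$ decreases along every geodesic ray that ends at $0$. So
\eqref{eq.progress} shows that $\theta$ omits the value $0$ on $\hT$. Hence the
restriction of $\theta$ to $\hT$ is null-homotopic, and so is the restriction of
$\alpha_1$. The latter thus lifts to a function $u:\hT\to\RR$, which is open and
is constant along orbits. Every orbit in $\hT$ is ascending and therefore meets
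$K$. So $u(\hT)=u(K)$ is a nonempty subset of $\RR$ that is both open and
compact. This contradiction proves Theorem~\ref{t.nonempty}, and with it
Theorem A. \qed

\end{document}
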